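\documentclass[draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{The Price of an Unknown Channel: Optimal Universal Codes to Within a Constant Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coding for an unknown discrete memoryless channel is studied at finite blocklength. For any class of channels with transition probabilities bounded away from zero, and any target error probabilities bounded away from zero and one, the size of the largest code is determined to within a constant factor. The class need not be finite, convex or smooth, and it may change with the blocklength $n$. The exact price of universality follows: it is $\frac12\log n$ bits for each channel parameter that is not determined by the output distribution and the mutual information. For the family of all channels, with a given input composition, the price is $\frac12[(|\calX|-1)(|\calY|-1)-1]\log n$. Third-order terms are also derived for compound channels, where quarter-integer coefficients appear. Finally, the same characterization is proved for source coding with side information at the decoder.
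\end{abstract}

\section{Introduction}

Short packets are often sent over links that neither end has had time to measure. Pilot symbols would fill a noticeable part of such a packet, so it is natural to ask how many bits must really be given up because the channel is unknown.

Suppose first that the channel $W$ is known and has positive transition probabilities. The largest code of length $n$ and error probability $\eps$ has size $M$ given by\footnote{$Q$ is the Gaussian tail function. The mutual information $I$ and the dispersion $V$ are defined in Sec.~\ref{sec:setup}.}
\begin{equation}\label{eq:known}
\log M=nI(P,W)-\sqrt{nV(P,W)}\,Q^{-1}(\eps)+\tfrac12\log n+O(1)
\end{equation}
for an optimal input distribution $P$ \cite{Strassen,PPV,PolThesis,TT,Moulin}. The first two terms can be attained without knowing $W$, so the price of universality lies in the third.

In lossless source coding this price is well understood. Rissanen \cite{Rissanen} showed that prefix codes pay $\frac12\log n$ bits per parameter. Kosut and Sankar \cite{KS} studied the probability of exceeding a given length. They showed that without a prefix constraint, universality raises the third-order coefficient from $-\frac12$ to $\frac{|\calX|-3}{2}$, because only sources of nearly equal entropy compete for codewords. Iri and Kosut \cite{IK} extended this to parametric sources.

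Less is known for channels. The capacity of a class of channels, or \emph{compound channel}, was found in \cite{BBT,Wolfowitz}. Universal decoders attain the random-coding exponent \cite{Goppa,CK,FL} and the second-order rate \cite{WIK,Hayashi}. Logarithmic upper bounds on their loss are known in several settings, including feedback and joint source-channel coding \cite{WIK,YT,MVD}, but we know of no matching converse. The closest earlier work is that of Polyanskiy \cite{PolCompound}. He found the dispersion of compound channels under regularity assumptions, and showed that the next term need not be logarithmic.

We determine the optimal code size to within a constant factor for every class of uniformly positive channels (Theorems~\ref{thm:ach} and~\ref{thm:conv}, Corollary~\ref{cor:lp}). For codes of a single composition $P$, the answer is
\begin{equation}\label{eq:harmonic}
\frac{1}{M_P^\star(\calW)}\asymp\max_q\ \sum_{W:\,PW\approx q}\frac1{M_P^\star(W)} .
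\end{equation}
Here $M_P^\star(W)$ is the optimal size when $W$ is known. The sum is over channels of the class $\calW$ that can be told apart in $n$ uses and whose output distributions are within $n^{-1/2}$ of $q$. For unrestricted codes, the same sums are the coefficients of an explicit linear program.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Problem & Known & Universal & Price\\ \hline
Lossless source coding \cite{KS} & $-\frac12$ & $\frac{|\calX|-3}{2}$ & $\frac{|\calX|-2}{2}$\\ \hline
All channels, $d=(|\calX|-1)(|\calY|-1)$ & $\frac12$ & $\frac{2-d}{2}$ & $\frac{d-1}{2}$\\ \hline
All additive-noise channels on $m$ symbols & $\frac12$ & $\frac{3-m}{2}$ & $\frac{m-2}{2}$\\ \hline
Compound class of additive noises with entropy $\le h$ & $\frac12$ & $\frac{4-m}{4}$ & $\frac{m-2}{4}$\\ \hline
Decoder side information, $d=(|\calX|-1)|\calY|$ & $-\frac12$ & $\frac{d-2}{2}$ & $\frac{d-1}{2}$\\ \hline
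\end{tabular}
\caption{Coefficients of $\log n$ in $\log M$. The universal coefficients in the last four rows are proved in this paper.}\label{tab}
\end{table}

Table~\ref{tab} lists some consequences. A smooth family with $k$ parameters generally costs less than $\frac k2\log n$, for two reasons:
\begin{enumerate}
\item Channels with different output distributions produce different received words, so they do not compete for decoding space.
\item Channels whose mutual information is well above the rate need very little decoding space. This is the counterpart of the effect found in \cite{KS}.
\end{enumerate}
Theorem~\ref{thm:price} shows that there are no other savings. If the map from the parameter to the output distribution and mutual information has rank $r$, the price is $\frac{k-r}{2}\log n$. As in Rissanen's theorem, the converse holds for all but a vanishing fraction of the relevant channels.

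Sec.~\ref{sec:setup} defines the problem, and Sec.~\ref{sec:prelim} proves the probability estimates we need. Achievability is proved in Sec.~\ref{sec:ach} and the converse in Sec.~\ref{sec:conv}. Sec.~\ref{sec:third} derives third-order rates, Sec.~\ref{sec:sw} treats side information, and Sec.~\ref{sec:conc} concludes.

\section{Problem Setup}\label{sec:setup}

Logarithms are in base 2, and $\|\cdot\|$ is the $\ell_1$ norm. The alphabets $\calX,\calY$ are finite. We write $a,b$ for letters, $x,y$ for sequences of length $n$, $t_y$ for the type of $y$, and $T_P$ for the class of type $P$. Fix $\beta,\delta>0$ and $\eta\in(0,\frac12)$. Let $\calW_\beta$ be the set of channels, and $\calQ_\beta$ the set of distributions on $\calY$, with all entries at least $\beta$.

Unless stated otherwise, the positive constants $c,C,\dots$ depend only on $|\calX|,|\calY|,\beta,\delta,\eta$. The same holds for the constants in $O(\cdot)$ and $\asymp$, and for the meaning of ``$n$ large.'' Unsubscripted constants may change from line to line.

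For an input distribution $P$, a channel $W$ and $q\in\calQ_\beta$, let
\begin{align}
D(P,W,q)&=\sum_aP(a)\,\bbE\Big[\log\frac{W(Y_a|a)}{q(Y_a)}\Big],\\
V(P,W,q)&=\sum_aP(a)\Var\Big[\log\frac{W(Y_a|a)}{q(Y_a)}\Big],
\end{align}
where $Y_a\sim W(\cdot|a)$. When $q$ is the output distribution $PW$, these are the mutual information $I(P,W)$ and the dispersion $V(P,W)$. In general $D(P,W,q)=I(P,W)+D(PW\|q)$.

A code consists of codewords $x_1,\dots,x_M$ and disjoint decoding sets $D_1,\dots,D_M\subset\calY^n$. Its error probabilities are $e_i(W)=1-W^n(D_i|x_i)$. We are given a nonempty class $\calW\subset\calW_\beta$ and a target $\eps:\calW\to[\eta,1-\eta]$, both of which may depend on $n$. The figure of merit $M^\star(n,\calW,\eps)$ is the largest size of a code with
\begin{equation}\label{eq:spec}
e_i(W)\le\eps(W)\qquad\text{for all }i\text{ and all }W\in\calW .
\end{equation}
For constant $\eps$ this is the compound channel with its usual maximal error criterion \cite{Wolfowitz}. Define
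\begin{equation}
\gamma_q(P,W)=nD(P,W,q)-\sqrt{nV(P,W,q)}\,Q^{-1}(\eps(W)),\qquad \gamma(P,W)=\gamma_{PW}(P,W).
\end{equation}

Let $P$ be a type and put $n_a=nP(a)$. Two channels lie in the same \emph{$P$-cell} if the integers $\lfloor\sqrt{n_a}\,W(b|a)\rfloor$ agree for all $a,b$. There are at most $(\sqrt n+1)^{|\calX||\calY|}$ cells. For $q\in\calQ_\beta$, the \emph{load} of $P$ at $q$ is
\begin{equation}\label{eq:load}
L(P,q)=\sum_{P\text{-cells }\mathsf c}\sup\left\{2^{-\gamma(P,W)}:\ W\in\mathsf c\cap\calW,\ \|PW-q\|\le n^{-1/2}\right\},
\end{equation}
where $\sup\emptyset=0$. A type $P$ is \emph{admissible} if $I(P,W)\ge\delta$ for all $W\in\calW$. Other types will turn out to be negligible.

We fix a maximal $n^{-1/2}$-separated subset $\calQ_n$ of $\calQ_\beta$. Every point of $\calQ_\beta$ is within $n^{-1/2}$ of $\calQ_n$. By a volume count, every distribution $\hat q$ on $\calY$ satisfies
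\begin{equation}\label{eq:net}
\sum_{q\in\calQ_n}2^{-\sqrt n\|\hat q-q\|}\le C .
\end{equation}

\section{Preliminary Results}\label{sec:prelim}

Throughout this section $P$ is a type, $x\in T_P$, $q\in\calQ_\beta$, and $W\in\calW_\beta$ satisfies $I(P,W)\ge\delta$. Let $Y\sim W^n(\cdot|x)$, and let $N(a,b)$ count the positions where $(x,Y)$ equals $(a,b)$. Put
\begin{equation}
S=\log\frac{W^n(Y|x)}{q^n(Y)},\qquad Z_W(a,b)=\frac{N(a,b)}{\sqrt{n_a}}-\sqrt{n_a}\,W(b|a),
\end{equation}
with $Z_W(a,b)=0$ if $n_a=0$. We write $Z$ when $W$ is clear. Since $n_a\le n$,
\begin{equation}\label{eq:Zout}
\sqrt n\,\|t_Y-PW\|\le\|Z_W\| .
\end{equation}
Channels in different cells give vectors $(\sqrt{n_a}W(b|a))_{a,b}$ in different unit cubes. So if a set $\calS$ has at most one channel in each $P$-cell, then for every value of $Y$,
\begin{equation}\label{eq:Zsum}
\sum_{W\in\calS}2^{-\|Z_W\|}\le C .
\end{equation}

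\subsection{Information Density and Output Type}

\begin{lemma}\label{lem:cross}
There are letters $a,a',b,b'$ with $P(a),P(a')\ge c$ and
\begin{equation}\label{eq:cross}
\log\frac{W(b'|a')\,W(b|a)}{W(b'|a)\,W(b|a')}\ge c .
\end{equation}
Moreover, $c\le V(P,W,q)\le C$.
\end{lemma}

\begin{IEEEproof}
Let $a$ be a most probable letter. Since $I(P,W)\le D(P,W,W(\cdot|a))$, some $a'$ satisfies
\[
P(a')\,D\big(W(\cdot|a')\|W(\cdot|a)\big)\ge\delta/|\calX| .
\]
The divergence is at most $\log(1/\beta)$, so $P(a')\ge c$. It is at least $\delta/|\calX|$, so $\log\frac{W(b'|a')}{W(b'|a)}\ge\delta/|\calX|$ for some $b'$. Some $b$ has $W(b|a')\le W(b|a)$, and \eqref{eq:cross} follows. By \eqref{eq:cross}, at least one of the functions $\log\frac{W(\cdot|a)}{q}$ and $\log\frac{W(\cdot|a')}{q}$ has values at $b$ and $b'$ that differ by $c/2$ or more. This bounds the variance from below. The upper bound holds because these functions are bounded.
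\end{IEEEproof}

The next lemma is the main estimate. It holds uniformly in $P$, even when some $n_a$ are small.

\begin{lemma}\label{lem:local}
For every type $\hat q$ on $\calY$ and every real $s$,
\begin{align}
\bbE\big[4^{\|Z\|}\,\one\{t_Y=\hat q,\ s\le S\le s+1\}\big]&\le Cn^{-|\calY|/2},\label{eq:local}\\
\bbE\big[2^{\|Z\|}\,\one\{s\le S\le s+1\}\big]&\le Cn^{-1/2}.\label{eq:local2}
\end{align}
\end{lemma}

\begin{IEEEproof}
We have $4^{\|Z\|}\le\sum_\sigma4^{\langle\sigma,Z\rangle}$, where $\sigma$ ranges over $\{\pm1\}^{\calX\times\calY}$. For fixed $\sigma$, the variable $\langle\sigma,Z\rangle$ is a sum of independent centered terms, of which $n_a$ have range at most $2/\sqrt{n_a}$. Hoeffding's lemma gives $\bbE4^{\langle\sigma,Z\rangle}\le C$. Tilting by $4^{\langle\sigma,Z\rangle}$ replaces $W$ by a memoryless channel with entries at least $\beta/16$. For \eqref{eq:local}, it therefore suffices to bound the probability of the event under such a channel.

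The rows $N(a,\cdot)$ are then independent multinomial vectors. Take $a,a',b,b'$ from Lemma~\ref{lem:cross}. Condition on all rows other than $a,a'$, and on the entries of row $a'$ outside $\{b,b'\}$. This fixes $\ell=N(a',b)+N(a',b')$ and leaves $j=N(a',b)$ binomial with $\ell$ trials.

Given $j$, the condition $t_Y=\hat q$ determines row $a$. Under this condition $S$ is an affine function of $j$, whose slope has absolute value equal to the left side of \eqref{eq:cross}. So at most $C$ values of $j$ give $S\in[s,s+1]$. Each has probability at most $C(\ell+1)^{-1/2}$. Independently, row $a$ takes the required value with probability at most $Cn^{-(|\calY|-1)/2}$, since $n_a\ge cn$. Finally, $\ell$ is binomial with mean at least $cn$, so
\[
\bbE(\ell+1)^{-1/2}\le\big(\bbE(\ell+1)^{-1}\big)^{1/2}\le Cn^{-1/2}.
\]
This proves \eqref{eq:local}.

For \eqref{eq:local2}, use \eqref{eq:Zout} and \eqref{eq:local}, and sum over $\hat q$, noting that $\sum_{\hat q}2^{-\sqrt n\|\hat q-PW\|}\le Cn^{(|\calY|-1)/2}$.
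\end{IEEEproof}

\subsection{Normal Approximation}

\begin{lemma}\label{lem:normal}
Fix $A\ge1$ and put $\Delta=A(1+\|Z\|^2)$. There is a constant $C_A$, depending also on $A$, such that
\begin{equation}\label{eq:anti}
\bbP(|S-s|\le\Delta)\le C_An^{-1/2}\qquad\text{for all real }s .
\end{equation}
For each fixed $K\ge0$ and all $n$ large, depending also on $K$,
\begin{align}
\bbP\big(S+\Delta\le\gamma_q(P,W)+K\big)&\ge\eps(W)+(cK-C_A)n^{-1/2},\label{eq:up}\\
\bbP\big(S-\Delta<\gamma_q(P,W)-K\big)&\le\eps(W)-(cK-C_A)n^{-1/2}.\label{eq:down}
\end{align}
\end{lemma}

\begin{IEEEproof}
If $j\le|S-s|\le j+1$ and $|S-s|\le\Delta$, then $\|Z\|^2\ge j/A-1$. By \eqref{eq:local2}, this event has probability at most $Cn^{-1/2}2^{-\sqrt{(j/A-1)^+}}$. Summing over $j\ge0$ gives \eqref{eq:anti}.

The variable $S$ is a sum of independent bounded terms, with mean $nD(P,W,q)$ and variance $nV(P,W,q)\asymp n$. By the Berry--Esseen theorem,
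\[
\bbP(S\le\gamma_q(P,W)\pm K)=Q\Big(Q^{-1}(\eps(W))\mp\frac{K}{\sqrt{nV(P,W,q)}}\Big)+O(n^{-1/2}),
\]
where the error term does not depend on $K$. The Gaussian density is bounded below near $Q^{-1}([\eta,1-\eta])$. By \eqref{eq:anti}, inserting $\pm\Delta$ changes the probability by at most $C_An^{-1/2}$. Enlarging $C_A$ gives \eqref{eq:up} and \eqref{eq:down}.
\end{IEEEproof}

\section{Achievable Schemes}\label{sec:ach}

Our decoder maximizes over one likelihood metric per cell. Merging the decoders of many channels is an idea of Feder and Lapidoth \cite{FL}, and maxima of additive metrics were studied by Abbe and Zheng \cite{AZ}. We also expurgate by empirical mutual information, as in the packing lemma \cite{CK}. The usual versions of these arguments lose polynomial factors, and the task here is to lose only a constant.

\begin{theorem}\label{thm:ach}
There is a constant $c_0$ such that the following holds for large $n$. Let $M_P$ be nonnegative integers, indexed by the admissible types, with
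\begin{equation}\label{eq:pack}
\sum_PM_P\,L(P,q)\le c_0\sqrt n\qquad\text{for all }q\in\calQ_n .
\end{equation}
Then some code with $M_P$ codewords of each type $P$ satisfies \eqref{eq:spec}.
\end{theorem}

\begin{IEEEproof}
For each admissible $P$ and each $P$-cell $\mathsf c$ that meets $\calW$, choose $W_{\mathsf c}\in\mathsf c\cap\calW$ such that $\gamma_{\mathsf c}:=\gamma(P,W_{\mathsf c})$ is within $1$ of the infimum of $\gamma(P,\cdot)$ on $\mathsf c\cap\calW$. For $x\in T_P$, define the score
\begin{equation}\label{eq:score}
s(x,y)=K+\max_{\mathsf c}\left[\log\frac{W^n_{\mathsf c}(y|x)}{t_y^n(y)}-\gamma_{\mathsf c}\right],
\end{equation}
where the constant $K$ is chosen in Step 1. The decoder selects the codeword of highest score. Ties are counted as errors.

\emph{Step 1: the transmitted codeword.} Let $x\in T_P$, $W\in\mathsf c\cap\calW$ and $Y\sim W^n(\cdot|x)$. Define $S$ with $q=PW$. Then
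\[
\log\frac{W^n_{\mathsf c}(Y|x)}{t_Y^n(Y)}=S-\log\frac{W^n(Y|x)}{W^n_{\mathsf c}(Y|x)}-nD(t_Y\|PW).
\]
For distributions $u$ and $v$ with $v\in\calQ_\beta$, we have $D(u\|v)\le C\|u-v\|^2$. Hence $nD(t_Y\|PW)\le C\|Z\|^2$ by \eqref{eq:Zout}. Also $|W(b|a)-W_{\mathsf c}(b|a)|\le n_a^{-1/2}$ whenever $n_a>0$, so
\begin{align*}
\log\frac{W^n(Y|x)}{W^n_{\mathsf c}(Y|x)}
&=\sum_an_aD\big(W(\cdot|a)\|W_{\mathsf c}(\cdot|a)\big)+\sum_{a,b}\sqrt{n_a}\,Z(a,b)\log\frac{W(b|a)}{W_{\mathsf c}(b|a)}\\
&\le C(1+\|Z\|).
\end{align*}
Thus, for a constant $A$,
\[
s(x,Y)\ge U:=S-\gamma(P,W)+K-A(1+\|Z\|^2).
\]
By \eqref{eq:anti} with $A+1$ in place of $A$, the variable $U$ falls in any unit interval with probability at most $Cn^{-1/2}$, where $C$ does not depend on $K$. Therefore $\bbE[2^{-U}\one\{U\ge0\}]\le Cn^{-1/2}$. Using \eqref{eq:down}, we fix $K$ so large that for all $W\in\calW$,
\begin{equation}\label{eq:step1}
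\bbE\min\{1,2^{-s(x,Y)}\}\le\bbP(U<0)+Cn^{-1/2}\le\eps(W)-n^{-1/2}.
\end{equation}

\emph{Step 2: random competitors.} Fix $y$ of type $\hat q$, and let $\bar X_P$ be uniform on $T_P$. Write $\imath(x,y)=\log[W_{\mathsf c}^n(y|x)/\hat q^n(y)]$. By permutation symmetry, for any fixed $x\in T_P$,
\begin{align}
\bbP(\imath(\bar X_P,y)\ge u)&=\frac{|\{y'\in T_{\hat q}:\imath(x,y')\ge u\}|}{|T_{\hat q}|}\notag\\
&=\frac{\bbE\big[2^{-\imath(x,Y)}\one\{t_Y=\hat q,\ \imath(x,Y)\ge u\}\big]}{\hat q^n(T_{\hat q})},\label{eq:change}
\end{align}
where $Y\sim W^n_{\mathsf c}(\cdot|x)$. Stirling's formula gives $\hat q^n(T_{\hat q})\ge cn^{-(|\calY|-1)/2}$. On the event $t_Y=\hat q$, the variable $\imath(x,Y)$ differs from the variable $S$ for $W_{\mathsf c}$ by a constant. Splitting $[u,\infty)$ into unit intervals and using \eqref{eq:Zout} and \eqref{eq:local}, we get
\begin{equation}\label{eq:onecell}
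\bbP(\imath(\bar X_P,y)\ge u)\le Cn^{-1/2}\,2^{-u}\,2^{-\sqrt n\|\hat q-PW_{\mathsf c}\|}.
\end{equation}
Take a union bound over cells, and group them by a point of $\calQ_n$ within $n^{-1/2}$ of $PW_{\mathsf c}$. By \eqref{eq:pack} and \eqref{eq:net}, for every real $v$,
\begin{align}
\sum_P2M_P\,\bbP(s(\bar X_P,y)\ge v)
&\le C\,2^{K-v}n^{-1/2}\sum_{q\in\calQ_n}2^{-\sqrt n\|\hat q-q\|}\sum_PM_PL(P,q)\notag\\
&\le Cc_02^{K}2^{-v}\le2^{-v},\label{eq:step2}
\end{align}
where the last inequality holds by the choice of $c_0$.

\emph{Step 3: no single competitor matters.} Let $\hat I$ denote empirical mutual information, and put $\tau=\beta\delta/8$. For a type $P'$ with $M_{P'}\ge1$, say that $x'\in T_{P'}$ is \emph{far from} $x$ if
\[
\hat I(x;x')\le\tfrac1n\log(2M_{P'})+\tau .
\]
We claim that in this case
\begin{equation}\label{eq:step3}
W^n\big(\{y:s(x',y)\ge0\}\,\big|\,x\big)\le Ce^{-cn}\qquad\text{for all }W\in\calW_\beta .
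\end{equation}
Let $g=\min_{\mathsf c}\gamma_{\mathsf c}/n$, the minimum being over $P'$-cells. Admissibility gives $g\ge\delta/2$ for large $n$. Condition \eqref{eq:pack} gives $M_{P'}\le c_0\sqrt n\,2^{ng}$, so $\hat I(x;x')\le g+2\tau$.

The expected joint type of $(x',Y)$ is obtained by passing the $x$-coordinate of the joint type of $(x',x)$ through $W$. The channel $W$ is a mixture that, with weight $\beta$, outputs a uniform letter regardless of its input. By convexity and data processing, the expected joint type has mutual information at most
\[
(1-\beta)(g+2\tau)\le g-2\tau .
\]
On the other hand, the logarithm in \eqref{eq:score} is at most $n\hat I(x';y)$. So $s(x',y)\ge0$ implies $\hat I(x';y)\ge g-K/n\ge g-\tau$. Mutual information is uniformly continuous, so this requires the joint type to be a fixed distance from its mean. Hoeffding's inequality gives \eqref{eq:step3}.

\emph{Step 4: one code for all channels.} For each $P$, draw $2M_P$ codewords independently and uniformly from $T_P$. For a message $i$ and $W\in\calW_\beta$, with $Y\sim W^n(\cdot|x_i)$ and the codebook held fixed, define
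\begin{align*}
F_i(W)&=\sum_{j\ne i}\one\{x_j\text{ far from }x_i\}\,\bbP\big(s(x_j,Y)\ge s(x_i,Y)\ge0\big),\\
G_i(W)&=\bbE\big[2^{-s(x_i,Y)}\one\{s(x_i,Y)\ge0\}\big]\le1 .
\end{align*}
Given $x_i$, the terms of $F_i(W)$ are independent. Their total mean is at most $G_i(W)$ by \eqref{eq:step2}, and each is at most $Ce^{-cn}$ by \eqref{eq:step3}. So the conditional variance is at most $Ce^{-cn}$, and Chebyshev's inequality gives
\[
\bbP\big(F_i(W)>G_i(W)+1/n\big)\le Cn^2e^{-cn}.
\]

Fix an $n^{-2}$-net of $\calW_\beta$ of polynomial size. Call $i$ \emph{bad} if $F_i(W)>G_i(W)+1/n$ for some $W$ in the net, or if some $x_j$ with $j\ne i$ is not far from $x_i$. The method of types gives $\bbP(\hat I(x;\bar X_{P'})>u)\le(n+1)^C2^{-nu}$, so the second event has probability at most $(n+1)^C2^{-n\tau}$. Thus each message is bad with exponentially small probability. By Markov's inequality and a union bound over types, some codebook has at least $M_P$ good messages of each type $P$. Keep $M_P$ of them and discard the rest.

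If $\|W-W'\|\le n^{-2}$, then $W^n(y|x)\le(1+C/n)W'^n(y|x)$ for all $x,y$. Hence each remaining message satisfies $F_i(W)\le G_i(W)+C/n$ for every $W\in\calW_\beta$. For $W\in\calW$, \eqref{eq:step1} now gives
\[
e_i(W)\le\bbP(s(x_i,Y)<0)+F_i(W)\le\bbE\min\{1,2^{-s(x_i,Y)}\}+C/n\le\eps(W).
\]
\end{IEEEproof}

\section{Converse Results}\label{sec:conv}

For one channel, a change of measure shows that each decoding set has a certain minimum probability under $q^n$ \cite{PPV,TT}. We show that these requirements \emph{add} over channels in different cells. The weights in \eqref{eq:Zsum} divide a decoding set among the cells, and Lemma~\ref{lem:normal} shows that doing so costs only a constant factor.

\subsection{Converse for General Codes}

\begin{theorem}\label{thm:conv}
Let $n$ be large. Consider a code with $M_P$ codewords of each admissible type $P$. Suppose that for each such $P$ and each $W\in\calW$, the average of $e_i(W)$ over the codewords of type $P$ is at most $\eps(W)$. Let $\calS_P\subset\calW$ contain at most one channel from each $P$-cell. Then for all $q\in\calQ_\beta$,
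\begin{equation}\label{eq:soft}
\sum_PM_P\sum_{W\in\calS_P}2^{-\gamma_q(P,W)}\le C\sqrt n .
\end{equation}
In particular, there is a constant $C_0$ such that
\begin{equation}\label{eq:hard}
\sum_PM_P\,L(P,q)\le C_0\sqrt n\qquad\text{for all }q\in\calQ_\beta .
\end{equation}
\end{theorem}

\begin{IEEEproof}
Since $\|Z\|\le1+\|Z\|^2$, \eqref{eq:up} gives a constant $K$ with
\[
\bbP\big(S+\|Z\|\le\gamma_q(P,W)+K\big)\ge\eps(W)+n^{-1/2}.
\]
Let $x_i\in T_P$, and let $\bbE_W$ denote expectation under $W^n(\cdot|x_i)$. By \eqref{eq:Zsum},
\begin{align*}
q^n(D_i)&\ge c\sum_{W\in\calS_P}\sum_{y\in D_i}q^n(y)2^{-\|Z_W\|}
=c\sum_{W\in\calS_P}\bbE_W\big[\one\{Y\in D_i\}2^{-S-\|Z_W\|}\big]\\
&\ge c\,2^{-K}\sum_{W\in\calS_P}2^{-\gamma_q(P,W)}\big(n^{-1/2}+\eps(W)-e_i(W)\big).
\end{align*}
Sum over the codewords of admissible type. The left sides total at most $1$, and within each type the terms $\eps(W)-e_i(W)$ have nonnegative sum. This proves \eqref{eq:soft}.

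If $\|PW-q\|\le n^{-1/2}$, then $nD(PW\|q)\le C$. The triangle inequality for standard deviations also gives $|\sqrt{V(P,W,q)}-\sqrt{V(P,W)}|\le Cn^{-1/2}$. Hence $\gamma_q(P,W)\le\gamma(P,W)+C$. Taking for $\calS_P$ near-maximizers of the terms in \eqref{eq:load} gives \eqref{eq:hard}.
\end{IEEEproof}

\subsection{The Optimal Code Size}

We also need the usual strong converse. If $M_P$ codewords of any type $P$ have error at most $1-\eta$ on some $W\in\calW_\beta$, then
\begin{equation}\label{eq:crude}
M_P\le2^{nI(P,W)+C\sqrt n}.
\end{equation}
Indeed, with $q=PW$, Chebyshev's inequality gives $\bbP(S>nI(P,W)+C\sqrt n)\le\eta/2$. So each decoding set has $q^n(D_i)\ge\frac\eta22^{-nI(P,W)-C\sqrt n}$.

\begin{corollary}\label{cor:lp}
Suppose that the compound capacity $\max_P\inf_{W\in\calW}I(P,W)$ is at least $3\delta$. Let $\Lambda_n$ be the value of the following linear program, with one variable for each admissible type:
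\begin{equation}\label{eq:lp}
\begin{array}{ll}
\text{maximize}&\sum_Pm_P\\
\text{subject to}&\sum_Pm_PL(P,q)\le1\ \text{ for all }q\in\calQ_n,\qquad m_P\ge0 .
\end{array}
\end{equation}
Then for large $n$, uniformly in $\calW$ and $\eps$,
\begin{equation}\label{eq:main}
\log M^\star(n,\calW,\eps)=\log\Lambda_n+\tfrac12\log n+O(1).
\end{equation}
\end{corollary}

\begin{IEEEproof}
Some type has $I(P,W)\ge3\delta-C/n$ for all $W\in\calW$, and there are polynomially many cells. Hence $\Lambda_n\ge2^{2n\delta}$. For the lower bound, apply Theorem~\ref{thm:ach} with $M_P=\lfloor c_0\sqrt n\,m_P\rfloor$ for an optimal $(m_P)$. Rounding loses only polynomially many codewords. For the upper bound, \eqref{eq:hard} shows that at most $C_0\sqrt n\,\Lambda_n$ codewords have admissible type. By \eqref{eq:crude}, at most $2^{n\delta+C\sqrt n}$ have other types.
\end{IEEEproof}

\begin{remark}\label{rem:single}
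For a single admissible composition, the two theorems give $M_P^\star(\calW)\asymp\sqrt n/\max_qL(P,q)$. For a single channel this is $M^\star_P(W)\asymp\sqrt n\,2^{\gamma(P,W)}$. Together these give the precise form of \eqref{eq:harmonic}.
\end{remark}

\section{Third-Order Rates}\label{sec:third}

In this section, constants may also depend on the fixed class or family under discussion.

\subsection{Finite Classes}

The first consequence sharpens the second-order result of \cite{PolCompound} to a bounded remainder, for the channels that it covers. Any non-logarithmic terms are contained in the max--min.

\begin{corollary}\label{cor:finite}
Let $\calW$ be a fixed finite class with positive compound capacity, in which each channel has positive entries and linearly independent rows. For fixed $\eps\in(0,1)$,
\[
\log M^\star(n,\calW,\eps)=\max_P\min_{W\in\calW}\Big[nI(P,W)-\sqrt{nV(P,W)}\,Q^{-1}(\eps)\Big]+\tfrac12\log n+O(1).
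\]
\end{corollary}

\begin{IEEEproof}
Take $3\delta$ equal to the compound capacity, and put $f(P)=\min_W\gamma(P,W)$. For large $n$, the maximizer $P^\star$ of $f$ lies in the convex set where $\min_WI(P,W)\ge\delta$. On this set $\sqrt{V(\cdot,W)}$ has bounded first and second derivatives, by Lemma~\ref{lem:cross}, whose proof does not need $P$ to be a type. Also $I(\cdot,W)$ is strongly concave, because $P\mapsto PW$ is injective. So $f$ is strongly concave there with modulus $cn$, and
\[
f(P)\le f(P^\star)-cn\|P-P^\star\|^2 .
\]

A type $P$ nearest to $P^\star$ is admissible and has $L(P,q)\le|\calW|2^{-f(P^\star)+C}$. Hence $\Lambda_n\ge c\,2^{f(P^\star)}$.

Conversely, let $(m_P)$ be feasible in \eqref{eq:lp}, and consider the types with $\lfloor\sqrt n\|P-P^\star\|\rfloor=j$. Their outputs $PW$, for $W\in\calW$, are within $n^{-1/2}$ of a set of at most $C(1+j)^{|\calY|}$ points of $\calQ_n$. Adding the corresponding constraints shows that these types have total weight at most $C(1+j)^{|\calY|}2^{f(P^\star)-cj^2}$. Sum over $j$ and apply \eqref{eq:main}.
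\end{IEEEproof}

\subsection{Smooth Families}

Fix an input distribution $P$ with full support, and types $P_n$ with $\|P_n-P\|=O(1/n)$. Let $\theta\mapsto W_\theta$ be a smooth injective immersion of an open set $\Omega\subset\mathbb R^k$ into $\calW_\beta$. Write $I_\theta=I(P,W_\theta)$ and $V_\theta=V(P,W_\theta)$. Assume that on $\Omega$ we have $I_\theta\ge2\delta$ and $\nabla I_\theta\ne0$, and that the map
\begin{equation}\label{eq:map}
\theta\mapsto(PW_\theta,\ I_\theta)
\end{equation}
has constant rank $r$. Let $\Theta\subset\Omega$ be compact, let $R$ be the value of $I_\theta$ at some interior point of $\Theta$, and put $M=\lceil2^{nR}\rceil$. Define
\begin{equation}
\eps_t(\theta)=Q\left(\frac{nI_\theta+\frac12\log n-t-\log M}{\sqrt{nV_\theta}}\right),\qquad
\Theta_n=\{\theta\in\Theta:|nI_\theta-\log M|\le\sqrt n\}.
\end{equation}
The set $\Theta_n$ consists of the channels for which the rate $R$ is critical. By Remark~\ref{rem:single}, the best code of composition $P_n$ designed for such a $W_\theta$, with error $\eps_t(\theta)$, carries $\log M+t+O(1)$ bits. So a code of size $M$ whose error on $W_\theta$ is $\eps_t(\theta)$ pays $t$ bits there for universality.

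\begin{theorem}\label{thm:price}
The following hold for large $n$.
\begin{enumerate}
\item[(a)] Let $t=\frac{k-r}2\log n+C$. There is one code of size $M$ and composition $P_n$ whose maximal error is at most $\max\{\eta,\eps_t(\theta)\}$ at every $\theta\in\Theta$ with $\eps_t(\theta)\le1-\eta$.
\item[(b)] Let $0\le t\le k\log n$. For any code of size $M$ and composition $P_n$, let $B$ be the set of $\theta\in\Theta_n$ at which its average error is at most $\eps_t(\theta)$. Then
\begin{equation}\label{eq:most}
\Vol(B)\le C\,2^t\,n^{-(k-r)/2}\,\Vol(\Theta_n).
\end{equation}
\item[(c)] Suppose that $P$ achieves the capacity of every $W_\theta$, and that each $W_\theta$ has linearly independent rows. Then \eqref{eq:most} holds for every code of size $M$, with $B$ defined by the maximal error.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Replacing $P$ by $P_n$ changes $\gamma$ by $O(1)$ and output distributions by $O(1/n)$. The map $\theta\mapsto W_\theta$ is bi-Lipschitz on $\Theta$. So the parameters in one $P_n$-cell have volume $O(n^{-k/2})$, and a parameter ball of radius $n^{-1/2}$ meets $O(1)$ cells.

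By the constant rank theorem, $\Theta$ is covered by finitely many charts with the following properties. The first $r$ coordinates are components of \eqref{eq:map}, the first coordinate is $I_\theta$, and \eqref{eq:map} depends only on these $r$ coordinates. Three facts follow.
\begin{itemize}
\item For fixed $A$ and any $q$, the set of $\theta\in\Theta$ with $\|PW_\theta-q\|\le2n^{-1/2}$ and $|nI_\theta-\log M|\le A\sqrt n$ meets $O(n^{(k-r)/2})$ cells.
\item The outputs $P_nW_\theta$, $\theta\in\Theta_n$, are covered by $O(n^{(r-1)/2})$ balls of radius $n^{-1/2}$ with centers in $\calQ_n$.
\item $\Vol(\Theta_n)\ge cn^{-1/2}$.
\end{itemize}
Put $\gamma_0=\log M+t-\frac12\log n$.

(a) Take the class of $\theta\in\Theta$ with $\eps_t(\theta)\le1-\eta$, and the target $\max\{\eta,\eps_t\}$. Then
\[
\gamma(P,W_\theta)=\max\{\gamma_0,\ nI_\theta-\sqrt{nV_\theta}\,Q^{-1}(\eta)\}.
\]
For $A$ large, every member of the class has either $|nI_\theta-\log M|\le A\sqrt n$ or $\gamma(P,W_\theta)\ge\gamma_0+\sqrt n$. There are polynomially many cells, so the first fact gives $L(P_n,q)\le Cn^{(k-r)/2}2^{-\gamma_0}$. Hence $ML(P_n,q)\le C\sqrt n\,n^{(k-r)/2}2^{-t}$, and Theorem~\ref{thm:ach} applies.

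(b) On $\Theta_n$, the function $\eps_t$ is bounded away from $0$ and $1$. After decreasing $\eta$, we may apply Theorem~\ref{thm:conv} to the class $B$ with target $\eps_t$, for which $\gamma(P,W_\theta)=\gamma_0$. Fix $q$. Let $\calS$ contain one channel from each $P_n$-cell that meets $\{W_\theta:\theta\in B,\ \|P_nW_\theta-q\|\le n^{-1/2}\}$, chosen within that set. Then \eqref{eq:hard} gives $M|\calS|2^{-\gamma_0}\le C\sqrt n$, that is,
\begin{equation}\label{eq:count}
|\calS|\le C2^t .
\end{equation}
The second fact yields $\Vol(B)\le C2^tn^{(r-1)/2}n^{-k/2}$, and the third yields \eqref{eq:most}.

(c) It suffices to prove \eqref{eq:count} again, and we may assume $\calS\ne\emptyset$. Since $P$ has full support and achieves capacity, $D(W_\theta(\cdot|a)\|PW_\theta)=I_\theta$ for all $a$. For any type $P'$, Pinsker's inequality and the independence of the rows then give
\begin{equation}\label{eq:quad}
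I(P',W_\theta)=I_\theta-D(P'W_\theta\|PW_\theta)\le I_\theta-c\|P'-P\|^2 .
\end{equation}
Fix $\rho>0$ so small that every type with $\|P'-P\|\le\rho$ is admissible and satisfies $P'\ge P/2$. By \eqref{eq:crude} and \eqref{eq:quad}, all other types together account for $o(M)$ codewords.

Let $M_j$ count the remaining codewords whose type has $\lfloor\sqrt n\|P'-P\|\rfloor=j$. For such a type and $W\in\calS$, \eqref{eq:quad} gives $\gamma(P',W)\le\gamma_0-cj^2+C(1+j)$. Each $P'$-cell contains $O(1)$ members of $\calS$. The outputs $P'W$ lie within $C(1+j)n^{-1/2}$ of $q$, so they are covered by $C(1+j)^{|\calY|}$ balls of radius $n^{-1/2}$ with centers in $\calQ_n$. Adding \eqref{eq:hard} over these centers gives
\[
M_j|\calS|\le C(1+j)^{|\calY|}\,2^{-cj^2+Cj}\,\sqrt n\,2^{\gamma_0}.
\]
Summing over $j$, and using $\sqrt n\,2^{\gamma_0}=M2^t$, proves \eqref{eq:count}.
\end{IEEEproof}

\begin{remark}
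For the family of all channels, $k=|\calX|(|\calY|-1)$. The output distribution contributes $|\calY|-1$ to the rank. The mutual information contributes one more: mixing $W$ with the channel whose rows all equal $PW$ preserves the output and, by convexity, decreases $I$ at a nonzero rate. So $r=|\calY|$, and the price is
\[
\frac{(|\calX|-1)(|\calY|-1)-1}{2}\log n+O(1).
\]
In particular, for binary input and output, universality costs only $O(1)$ bits.
\end{remark}

\subsection{Additive-Noise Channels}

Let $\calX=\calY$ be an abelian group of order $m$, and let $W_p(b|a)=p(b-a)$. Write $H(p)$ and $V(p)$ for the entropy and varentropy of the noise. For the family of all such channels with uniform input, $k=m-1$ and $r=1$. The price is $\frac{m-2}2\log n$, the same as for lossless compression of the noise \cite{KS}. For arbitrary classes of noises, the linear program can be solved.

\begin{theorem}\label{thm:add}
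Let $\calZ\subset\calQ_\beta$ be a class of noises with $H(p)\le\log m-3\delta$. Put $\phi(p)=nH(p)+\sqrt{nV(p)}\,Q^{-1}(\eps(W_p))$. Then
\begin{equation}\label{eq:add}
M^\star\asymp\frac{\sqrt n\,m^n}{\Sigma_n},\qquad\Sigma_n=\sum_{\mathsf b}\ \sup_{p\in\mathsf b\cap\calZ}2^{\phi(p)},
\end{equation}
where $\mathsf b$ ranges over the cubes of a grid with side $n^{-1/2}$.
\end{theorem}

\begin{IEEEproof}
Let $P_n$ be a type nearest to uniform. Then $\gamma(P_n,W_p)=n\log m-\phi(p)+O(1)$, and each cube meets $O(1)$ cells. So $L(P_n,q)\le Cm^{-n}\Sigma_n$, and Theorem~\ref{thm:ach} gives the lower bound.

For the upper bound take $q$ uniform. Then $\gamma_q(P,W_p)=n\log m-\phi(p)$ for every type $P$. Choose a near-maximizer of $\phi$ in each cube. Each $P$-cell contains $O(1)$ of them, because some $n_a\ge n/m$ and one row determines $p$. Let $\calS_P$ keep the one with largest $\phi$ in each cell. Then \eqref{eq:soft} bounds the number of codewords of admissible type by $C\sqrt n\,m^n/\Sigma_n$. The other codewords are negligible, as in Corollary~\ref{cor:lp}.
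\end{IEEEproof}

\begin{corollary}\label{cor:quarter}
Fix $m\ge3$, $0<h<\log m$ and $\eps\in(0,\frac12)$. Let $p^\star=(1-(m-1)z,z,\dots,z)$ have entropy $h$, with $z<1/m$, and let $\beta<z$. For the compound class $\calZ=\{p\in\calQ_\beta:H(p)\le h\}$,
\[
\log M^\star=n(\log m-h)-\sqrt{nV(p^\star)}\,Q^{-1}(\eps)+\frac{4-m}{4}\log n+O(1).
\]
\end{corollary}

\begin{IEEEproof}
We first maximize $V$, or equivalently $\sum_ap_a\ln^2p_a$, over all distributions of entropy $h$. Since $V(p^\star)>0$, a maximizer is not uniform on its support. It also has full support. Otherwise, moving mass $u$ to an empty letter would gain about $u\ln^2u$, while restoring the entropy would cost only $O(u\ln\frac1u)$.

The Lagrange condition has the form $\ln^2p_a+A_1\ln p_a+A_2=0$, so the maximizer takes exactly two values $p_+>p_-$. The Hessian of the Lagrangian is diagonal, with entries $\pm\ln(p_+/p_-)/p_\pm$. The tangent vectors are those that sum to zero over each of the two groups of letters. Hence $p_+$ occurs only once, and the Hessian is negative definite on the tangent space. So the maximizers are the permutations of $p^\star$, and they are nondegenerate.

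Let $\zeta(p)$ be the distance from $p$ to the nearest maximizer. On $\calZ$ we have
\[
V(p)\le V(p^\star)-c\,\zeta(p)^2+C(h-H(p)).
\]
Near the maximizers this follows by projecting onto the hypersurface $\{H=h\}$, and elsewhere by compactness. Thus, for large $n$,
\[
\phi(p)\le\phi(p^\star)-c\sqrt n\,\zeta(p)^2-\tfrac n2(h-H(p)).
\]
Noises with $h-H(p)>n^{-1/2}$ therefore contribute $o(2^{\phi(p^\star)})$ to $\Sigma_n$. For $j\ge1$, the other noises with $\zeta(p)\le jn^{-1/4}$ meet $O(j^{m-2}n^{(m-2)/4})$ cubes. Summing with weights $2^{-c(j-1)^2}$ gives $\Sigma_n\le Cn^{(m-2)/4}2^{\phi(p^\star)}$.

Conversely, the part of $\{H=h\}$ within $n^{-1/4}$ of $p^\star$ meets at least $cn^{(m-2)/4}$ cubes, and $\phi\ge\phi(p^\star)-C$ on it. So $\Sigma_n\asymp n^{(m-2)/4}2^{\phi(p^\star)}$, and \eqref{eq:add} completes the proof.
\end{IEEEproof}

This class has the capacity and dispersion of its worst member, the $m$-ary symmetric channel, but supports fewer messages by a factor of order $n^{(m-2)/4}$.

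\section{Source Coding with Side Information}\label{sec:sw}

Let $(X,Y)$ consist of $n$ independent pairs with distribution $\pi$. An encoder maps $X$ to one of $M$ bins, and a decoder estimates $X$ from the bin and $Y$. This is the Slepian--Wolf problem with one encoder. For second-order results see \cite{TK}, and for third-order results with known statistics see \cite{CEK}.

Let $H_\pi$ and $V_\pi$ be the mean and variance of $-\log\pi(a|b)$ under $\pi$, and let $\pi_Y$ be the marginal on $\calY$. Let $\Pi$ be a nonempty class of sources with entries at least $\beta$ and $H_\pi\le\log|\calX|-\delta$. Given a target $\eps:\Pi\to[\eta,1-\eta]$, define
\begin{align*}
\tilde\gamma(\pi)&=nH_\pi+\sqrt{nV_\pi}\,Q^{-1}(\eps(\pi)),\\
\tilde L&=\sup_{q\in\calQ_\beta}\sum_{\mathsf c}\sup\big\{2^{\tilde\gamma(\pi)}:\pi\in\mathsf c\cap\Pi,\ \|\pi_Y-q\|\le n^{-1/2}\big\},
\end{align*}
where the cells $\mathsf c$ are now grid cubes of side $n^{-1/2}$.

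\begin{theorem}\label{thm:sw}
For large $n$, the least $M$ for which one code has error at most $\eps(\pi)$ for every $\pi\in\Pi$ satisfies $M\asymp\tilde L/\sqrt n$.
\end{theorem}

\begin{IEEEproof}
Put $S=\log[\pi^n(X,Y)/q^n(Y)]$ and $Z_\pi=\sqrt n\,(t_{X,Y}-\pi)$. Then \eqref{eq:Zout} and \eqref{eq:Zsum} hold, with $\pi_Y$ in place of $PW$. The entropy bound gives letters $a,a',b$ with $\log[\pi(a,b)/\pi(a',b)]\ge\delta$, so $\Var S\asymp n$.

We check \eqref{eq:local}. After tilting, the pairs are i.i.d.\ with all probabilities at least $\beta/16$. So $t_Y=\hat q$ has probability at most $Cn^{-(|\calY|-1)/2}$, and $\ell=N(a,b)+N(a',b)$ is at least $cn$ except with exponentially small probability. Condition on $\ell$ and all other counts, which determine $t_Y$. Then $S$ is affine in the binomial variable $N(a,b)$, with slope at least $\delta$. This gives the further factor $Cn^{-1/2}$. Lemmas~\ref{lem:local} and~\ref{lem:normal} therefore hold. In the latter, $\gamma_q$ is replaced by $\bbE S-\sqrt{\Var S}\,Q^{-1}(\eps(\pi))$, which is $-\tilde\gamma(\pi)+O(1)$ when $\|\pi_Y-q\|\le n^{-1/2}$.

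\emph{Converse.} Let $D$ be the set of correctly decoded pairs. It has at most $M$ members for each $y$. Let $\calS\subset\Pi$ have at most one source per cell, each with $\|\pi_Y-q\|\le n^{-1/2}$. By \eqref{eq:Zsum} and \eqref{eq:up},
\[
M\ge\sum_{(x,y)\in D}q^n(y)\ge c\sum_{\pi\in\calS}\bbE_\pi\big[\one_D\,2^{-S-\|Z_\pi\|}\big]\ge\frac c{\sqrt n}\sum_{\pi\in\calS}2^{\tilde\gamma(\pi)} .
\]

\emph{Achievability.} Choose $\pi_{\mathsf c}\in\mathsf c\cap\Pi$ with $\tilde\gamma(\pi_{\mathsf c})$ within $1$ of its supremum there. Within the bin, decode by the score
\[
s(x,y)=K+\max_{\mathsf c}\Big[\log\frac{\pi^n_{\mathsf c}(x,y)}{t_y^n(y)}+\tilde\gamma(\pi_{\mathsf c})\Big].
\]
With $q=\pi_Y$, the expansion in Step 1 of Theorem~\ref{thm:ach} gives $s(X,Y)\ge S+\tilde\gamma(\pi)+K-A(1+\|Z\|^2)$. So \eqref{eq:step1} holds for a suitable $K$.

Now fix $y\in T_{\hat q}$, and put $\imath(x,y)=\log[\pi_{\mathsf c}^n(x,y)/\hat q^n(y)]$. By symmetry, the number of $x$ with $\imath(x,y)\ge u$ equals the last expression in \eqref{eq:change}, with the expectation taken over $(X,Y)\sim\pi_{\mathsf c}^n$. It therefore obeys the bound in \eqref{eq:onecell}. Summing over cells and using \eqref{eq:net},
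\[
|\{x:s(x,y)\ge v\}|\le C2^{K-v}\tilde L/\sqrt n\le M2^{-v},
\]
provided $M$ is a large enough constant multiple of $\tilde L/\sqrt n$.

Assign bins independently and uniformly. Let $F(\pi)$ be the sum, over $x\ne x'$ in the same bin, of
\[
w(x,x')=\sum_y\pi^n(x,y)\,\one\{s(x',y)\ge s(x,y)\ge0\}.
\]
Its mean is at most $G(\pi)=\bbE_\pi[2^{-s}\one\{s\ge0\}]\le1$. The collision indicators of unordered pairs are pairwise independent, and $w(x,x')\le(1-\beta)^n$. Hence $\Var F(\pi)\le2(1-\beta)^n$. Chebyshev's inequality on an $n^{-2}$-net, as in Step 4, gives one assignment with $F(\pi)\le G(\pi)+C/n$ for all $\pi\in\Pi$. Its error is at most $\bbP(s<0)+F(\pi)\le\eps(\pi)$, by \eqref{eq:step1}.
\end{IEEEproof}

The proofs of Theorem~\ref{thm:price}(a) and (b) only count cells. They apply here to all codes, with $(\pi_Y,H_\pi)$ in place of \eqref{eq:map} and with $\eps_t=Q\big((\log M+\frac12\log n-t-nH_\pi)/\sqrt{nV_\pi}\big)$. For the family of all sources, $k=|\calX||\calY|-1$ and $r=|\calY|$. The optimal universal third-order coefficient is therefore $\frac12(|\calX|-1)|\calY|-1$. When $|\calY|=1$, this is the coefficient $\frac{|\calX|-3}{2}$ of \cite{KS}.

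\section{Concluding Remarks}\label{sec:conc}

One packing condition is both necessary and sufficient, up to a constant factor, for a code to meet prescribed error probabilities over a class of channels. It determines the optimal size of compound channel codes and the logarithmic price of universality, and it has a counterpart for source coding with side information.

The results assume that probabilities are bounded away from zero, and they leave the $O(1)$ term undetermined. For codes that mix compositions, they do not cover error averaged over the whole codebook. Channels with zero entries, with memory, or with continuous outputs remain to be studied.

\end{document}
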